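\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\Ne}{N_\epsilon}
\newcommand{\MS}{\ensuremath{\overline{\rm MS}}}
\newcommand{\DR}{\ensuremath{\overline{\rm DR}}}
\newcommand{\bT}{{\bf T}}
\newcommand{\gh}{\hat\gamma}
\newcommand{\vb}{\bar v}
\newcommand{\Tr}{{\rm Tr}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Regularization Scheme Independence\\[1ex]
of Gluon Amplitudes at Three Loops}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}
\begin{quote}
An amplitude computed in dimensional reduction must be converted before it
is combined with \MS\ ingredients. The infrared part of this conversion is
known to two loops. We derive it at three loops for all massless amplitudes
whose coloured external legs are gluons, with any number of quark flavours in
the loops. It follows from a more general result, the three-loop collinear
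anomalous dimension of the gluon in a gauge theory with fermions, scalars and
Yukawa couplings. No new three-loop diagram is evaluated: we use unitarity,
one-loop calculations and published results for QCD and ${\cal N}=4$
super-Yang--Mills theory. For quark legs one three-loop constant remains
undetermined.
\end{quote}

\section{Introduction}

A higher-order QCD prediction is assembled from pieces that are rarely
computed by the same method. Parton densities, the running coupling and real
radiation are usually handled in conventional dimensional regularization
(CDR). Loop amplitudes are often simpler when the gluon keeps its two helicity
states, as in dimensional reduction and its four-dimensional helicity (FDH)
variant [\ref{Siegel}]. Transition rules are needed to put the pieces
together.

The one-loop rules were found in Ref.~[\ref{KST}]. Catani, Seymour and
Tr\'ocs\'anyi [\ref{CST}] showed that they follow from unitarity. The scheme
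dependence is one constant per external parton, $\tilde\gamma_q=C_F/2$ or
$\tilde\gamma_g=C_A/6$, and each constant is an integral of tree-level
splitting functions. Massive partons and incoming hadrons were treated in
Refs.~[\ref{CDT}].

Beyond one loop the extra components of the gluon, the $\ep$-scalars, must be
given couplings of their own [\ref{JJR},\ref{Kilgore}]. The two-loop rules were
established in Refs.~[\ref{Kilgore}--\ref{BGSSV}] and extended to heavy quarks
in Ref.~[\ref{GSV}]. To our knowledge the infrared part of the problem has not
been taken further. The ultraviolet part is known at three loops [\ref{HJKMS}],
and three-loop amplitudes with several gluons are now available
[\ref{threeloop}]. What is missing is the three-loop infrared structure of a
gauge theory that contains scalars and Yukawa couplings.

In this paper we supply it for gluons. We obtain:
\begin{itemize}
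\item the three-loop transition rule for amplitudes with any number of
external gluons, Eqs.~(\ref{master}), (\ref{cres}) and (\ref{rres}); its
colour-correlated part also holds when quark legs are present;
\item the three-loop eikonal anomalous dimension, the end-point term of the
gluon splitting function, and hence the gluon collinear anomalous dimension,
for general fermion and scalar matter with Yukawa couplings,
Eqs.~(\ref{fres})--(\ref{xres});
\item a unitarity formula for the matter dependence of the end-point term at
first order in $C_A$: it is governed by the number of bosonic minus fermionic
states, and the correction to this number is a three-parton phase-space
integral.
\end{itemize}

We do not obtain the three-loop constant for an external quark, and we do not
treat external $\ep$-scalars, which are absent in FDH. As in the two-loop work,
we take the standard factorization of infrared singularities as given. The
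cusp anomalous dimension appears as an intermediate step. For adjoint matter it
was computed directly in Ref.~[\ref{GHKM}], and we do not count it as new.
Supersymmetric theories have been used to relate the matter terms of that
quantity in Refs.~[\ref{GHKM},\ref{HPSW}].

Section~2 fixes the notation and states the published input. In Sect.~3 we
express the transition rule through anomalous dimensions. Their matter
dependence is derived in Sect.~4. Section~5 gives the rule and several checks,
and Sect.~6 concludes.

\section{Infrared structure at three loops}

We consider a massless gauge theory with a simple gauge group in $d=4-2\ep$
dimensions, with $a=\alpha_{\rm S}/4\pi$. It contains Weyl fermions in a real
or vector-like representation with generators $t^A$, real scalars with
generators $\theta^A$, and Yukawa and quartic couplings. Six invariants will
appear:
\begin{align}
\Tr\,t^At^B&=2T_f\,\delta^{AB}, &
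a\,\Tr\,C\,t^At^B&=2U_f\,\delta^{AB}, &
\Tr\,\gamma_\psi t^At^B&=2Y_f\,\delta^{AB},\nonumber\\
\Tr\,\theta^A\theta^B&=T_s\,\delta^{AB}, &
a\,\Tr\,C\,\theta^A\theta^B&=U_s\,\delta^{AB}, &
\Tr\,\gamma_\phi\theta^A\theta^B&=Y_s\,\delta^{AB}.
\end{align}
Here $C$ is the quadratic Casimir operator, and $\gamma_\psi,\gamma_\phi$ are
the Yukawa parts of the one-loop field anomalous dimensions. For a coupling
$y\phi\bar\psi\psi$ of one real scalar to one Dirac fermion,
$\gamma_\psi=y^2/32\pi^2$ and $\gamma_\phi=y^2/8\pi^2$. In QCD,
$T_f=n_f/2$ and $U_f=aC_FT_f$.

The bare coupling is $a_0=\mu^{2\ep}Z_a\,a$, with the \MS\ factor absorbed.
With $L=\ln\mu^2$ we have $da/dL=-a(\ep+\beta)$, where [\ref{MV}]
\begin{align}
\beta&=\beta_0a+\left(\tfrac{34}{3}C_A-\tfrac{20}{3}T_f-\tfrac13T_s\right)C_Aa^2
-(4U_f+2U_s-4Y_f)\,a+\dots,\label{beta}\\
\beta_0&=\tfrac{11}{3}C_A-b,\qquad b=\tfrac43T_f+\tfrac16T_s .\nonumber
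\end{align}

A renormalized amplitude factorizes as ${\cal M}={\bf Z}\,{\cal H}$, where
${\cal H}$ is finite and ${\bf Z}$ consists of pure poles. To three loops
[\ref{BN},\ref{ADG}],
\begin{equation}\label{Gam}
\frac{d\ln{\bf Z}}{dL}=-\frac12\Big(4K\Lambda+\sum_i\gamma_i+{\bf\Gamma}_4\Big),
\qquad
\Lambda=\sum_{i<j}\bT_i\cdot\bT_j\,\ln\frac{\mu^2}{-s_{ij}} .
\end{equation}
The cusp anomalous dimension is $4K=4a+\dots$. The quadrupole term
${\bf\Gamma}_4$ starts at order $a^3$, where it does not depend on the matter
content [\ref{Dixon}].

Two further functions are defined by the end-point of the gluon splitting
function and by the Drell--Yan soft function $S$ of two Wilson lines with
Casimir $C_R$:
\begin{equation}\label{defs}
P_{gg}\to\frac{4C_AK}{(1-x)_+}+B_g\,\delta(1-x),\qquad
\frac{d\ln S}{dL}=C_R\Big(4K\ln\frac{\mu^2}{Q^2}+f\Big).
\end{equation}
They are related by $\gamma_g=-B_g-C_Af/2$ [\ref{DMS}]. We separate the
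$\beta$-function from the rest:
\begin{equation}
B_g=\beta+\Delta,\qquad \gamma_g=-\beta+\gh_g,\qquad
\gh_g=-\Delta-\tfrac12C_Af .
\end{equation}

By non-abelian exponentiation, the three-loop terms of $K$ and $f$ are linear
combinations of
\begin{equation}\label{list}
a^3\{C_A^2,\;C_AT_f,\;C_AT_s\},\qquad
a^3\{T_f^2,\;T_fT_s,\;T_s^2\},\qquad
a^2\{U_f,\;U_s,\;Y_f,\;Y_s\}.
\end{equation}
The same list, multiplied by $C_A$, applies to $\Delta$. To see this, note
that an adjoint Wilson line has the colour couplings of a gluon. The colour
factors of $\gamma_g$ are therefore those of the gluon self-energy, which have
been classified for arbitrary product groups [\ref{PT}]. For a photon the
collinear anomalous dimension is exactly $-\beta$, whatever other interactions
are present. Only the structures with an explicit factor $C_A$ of the external
gluon's group can thus survive in $\Delta$, and these are $C_A$ times
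(\ref{list}). None of them involves the quartic couplings.

We use two sets of published results. The terms $C_A^2$ and $C_AT_f$ in
(\ref{list}), and the two-loop terms $C_A$, are taken from QCD
[\ref{MVV},\ref{vRVL}]. They are displayed in Eqs.~(\ref{Kres})--(\ref{Dres}).
From ${\cal N}=4$ super-Yang--Mills theory in the \DR\ scheme, denoted by
primes and with $C_A=1$, we take $\beta'=0$ and [\ref{BDS},\ref{KLOV}]
\begin{align}
K'&=a'-2\zeta_2a'^2+22\zeta_4a'^3,\nonumber\\
\gamma_g'&=2\zeta_3a'^2-\left(\tfrac{40}{3}\zeta_2\zeta_3+16\zeta_5\right)a'^3,
\label{N4}\\
B_g'&=12\zeta_3a'^2-(16\zeta_2\zeta_3+80\zeta_5)\,a'^3.\nonumber
\end{align}
The last line serves only to split $\gh_g$ into $\Delta$ and $f$. The
transition rule does not depend on it.

\section{$\ep$-scalars and the master formula}

FDH adds $\Ne=2\ep$ real adjoint scalars to the theory, with a Yukawa coupling
$a_e$ and quartic couplings that are renormalized separately. For fermions of
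Casimir $C_F$, their effect on the invariants is
\begin{align}
T_s&\to T_s+\Ne C_A, & U_s&\to U_s+\Ne\,aC_A^2,\nonumber\\
Y_f&\to Y_f+\tfrac12\Ne\,a_eC_FT_f, & Y_s&\to Y_s+2\Ne\,a_eC_AT_f .
\label{shift}
\end{align}
Every diagram is a polynomial in $\Ne$, so results for ordinary scalars apply.

The poles can be subtracted in two ways [\ref{GSS},\ref{BGSSV}]. If $\Ne$ is
kept as an independent parameter, ${\cal H}$ is finite and polynomial in
$\Ne$. As $\Ne,\ep\to0$ it becomes the usual \MS\ remainder of the
't~Hooft--Veltman scheme, which has the same ${\bf Z}$ as CDR. In the \DR\
scheme one first sets $\Ne=2\ep$ and subtracts only what is still singular,
${\cal M}={\bf Z}'{\cal H}'$. We want the relation between ${\cal H}'$ and
${\cal H}$.

The couplings are related by equating the two expressions for $1/a_0$.
Equations (\ref{beta}) and (\ref{shift}) give
\begin{equation}\label{aprime}
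a'=a\left[1+\tfrac13C_Aa+\tfrac{22}{9}C_A^2a^2-2C_FT_f\,aa_e+\dots\right],
\end{equation}
with no dependence on $\ep$ to this order. The next term is given for SU(3) in
Eqs.~(17) and (18) of Ref.~[\ref{HJKMS}].

We shall use the following decomposition repeatedly. Let $X$ be a power series
in the couplings, without constant term and regular at $\ep=0$. On terms of
order $n$, the operator $d/dL$ acts as $-n\ep$ plus terms of higher order.
Working upwards in $n$, we obtain a unique decomposition
\begin{equation}\label{dec}
X=[X]+\frac{d\widetilde X}{dL},
\end{equation}
in which $[X]$ is independent of $\ep$ and $\widetilde X$ is regular. For
minimally subtracted couplings, the integral of $[X]$ over $L$ consists of pure
poles. Hence $[X]$ is the anomalous dimension of $\int dL\,X$, and
$\widetilde X$ is its finite part.

Now set $\Ne=2\ep$ in Eq.~(\ref{Gam}) and apply (\ref{dec}) with the \DR\
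couplings, writing $\gh_q=\gamma_q$ for quarks:
\begin{equation}\label{crdef}
4K=4K'+2\frac{dc}{dL},\qquad \gh_i+C_i\,c=\gh_i'+2\frac{dr_i}{dL}.
\end{equation}
Colour conservation gives $d\Lambda/dL=-\frac12\sum_iC_i$, so that
\[
4K\Lambda+\sum_i\gh_i=4K'\Lambda+\sum_i\gh_i'
+2\frac{d}{dL}\Big(c\Lambda+\sum_ir_i\Big).
\]
The term $-\beta$ in $\gamma_g$ integrates to a factor $Z_a^{1/2}$ per gluon,
and $Z_a/Z_a'=a'/a$. The quadrupole term contributes the same pole to ${\bf Z}$
and ${\bf Z}'$. For an amplitude with $n_g$ gluons we obtain the master formula
\begin{equation}\label{master}
{\cal H}'=\left(\frac{a'}{a}\right)^{n_g/2}
\exp\Big(-c\,\Lambda-\sum_ir_i\Big)\,{\cal H},
\end{equation}
valid to three loops at $\ep=0$. At one loop $c=r_g=0$, while
$\gamma_q=-3C_Fa+\frac12\Ne C_Fa_e$ gives $r_q=-C_Fa_e/2$. Equation
(\ref{master}) then reproduces $\tilde\gamma_g$ and $\tilde\gamma_q$ of
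Ref.~[\ref{CST}].

It remains to solve Eq.~(\ref{crdef}). Let a superscript $(n)$ denote the
$n$-loop term, including its couplings, and let $\partial$ be
$\partial/\partial\Ne$ at $\Ne=0$. We shall find that $K$ and $\gh_g$ do not
depend on $\Ne$ at one loop, and are linear in $\Ne$ and proportional to $a^2$
at two loops. By Eq.~(\ref{aprime}) we may therefore expand in $a$ rather than
$a'$. With $\Ne=2\ep$ its running is
$da/dL=-a(\ep+\beta_0a-\frac13\ep C_Aa+\dots)$. Up to four-loop terms this
implies
\[
2\ep a^2=-2\beta_0a^3-\frac{d}{dL}\left(a^2+\tfrac29C_Aa^3\right),\qquad
\ep X^{(3)}=-\frac13\frac{dX^{(3)}}{dL}.
\]
Substitution in Eq.~(\ref{crdef}) gives
\begin{align}
c&=-2\left(1+\tfrac29C_Aa\right)\partial K^{(2)}-\tfrac43\,\partial K^{(3)}
-\tfrac43\,\ep\,\partial^2K^{(3)},\label{cgen}\\
r_g&=-\tfrac12\left(1+\tfrac29C_Aa\right)\partial\gh_g^{(2)}
-\tfrac13\,\partial\gh_g^{(3)}+\tfrac29C_A\,\partial^2K^{(3)}+{\cal O}(\ep).
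\label{rgen}
\end{align}
The same decomposition applies to $B_g-\beta$. The \DR\ anomalous dimensions
are
\begin{align}
K'&=K-2\beta_0a\,\partial K^{(2)},\qquad
\Delta'=\Delta-2\beta_0a\,\partial\Delta^{(2)},\nonumber\\
f'&=f-2c-2\beta_0a\,\partial f^{(2)},\label{primed}
\end{align}
with $\Ne=\ep=0$ on the right-hand sides.

\section{Matter dependence of the anomalous dimensions}

We first compute the last seven structures in (\ref{list}). This leaves one
unknown in each of $K$, $f$ and $\Delta$, the coefficient of $C_AT_s$, which
is then fixed by Eq.~(\ref{N4}).

\subsection{Vacuum polarization and charge flow}\label{vp}

When terms with $C_A$ are dropped, the gluon propagator is $1/(k^2h)$, with
\begin{equation}
h(k^2)=\frac1{a_0}+\Pi_1\,(k^2)^{-\ep}+\Pi_2\,(k^2)^{-2\ep}.
\end{equation}
We use the abbreviations
\begin{align*}
G&=e^{\ep\gamma_E}\frac{\Gamma(\ep)\Gamma(1-\ep)^2}{\Gamma(2-2\ep)}
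=\frac{g}{\ep(1-2\ep)}, &
g&=1-\tfrac12\zeta_2\ep^2-\tfrac73\zeta_3\ep^3+\dots,\\
\sigma&=\frac{e^{\ep\gamma_E}}{\Gamma(1-\ep)}
=1-\tfrac12\zeta_2\ep^2-\tfrac13\zeta_3\ep^3+\dots, &
\omega&=\frac1{3-2\ep}.
\end{align*}
The one-loop term is
\begin{gather}
\Pi_1=\omega G\left[4(1-\ep)T_f+\tfrac12T_s\right]
=g\left(\frac b\ep+p_0+p_1\ep+p_2\ep^2+\dots\right),\label{Pi1}\\
p_0=\frac{20T_f+4T_s}{9},\qquad p_1=\frac{112T_f+26T_s}{27},\qquad
p_2=\frac{656T_f+160T_s}{81}.\nonumber
\end{gather}

The two-loop term is fixed by its discontinuity, because
${\rm Im}\,(-q^2)^{-n\ep}\propto\sin n\pi\ep$. For a current of momentum $q$,
with $q^2=1$ and $y_{ij}=2p_i\cdot p_j$,
\begin{equation}\label{Pi2}
\Pi_2=\omega G\left[G\,V+\frac{\sigma}{2\cos\pi\ep}
\int dy_{13}\,dy_{23}\,(y_{12}y_{13}y_{23})^{-\ep}\,M\right].
\end{equation}
Here $GV$ is the one-loop form factor times the Born rate, and $M$ is the
squared three-parton matrix element. The Born rate is normalized to 1 for a
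complex scalar of unit charge, and is then $4(1-\ep)$ for a Dirac fermion.
Since $\Pi_2$ is linear in $U_f,U_s,Y_f,Y_s$, abelian models suffice.

For $U_f$ we use QED, whose form factor is $-(2-\ep+2\ep^2)G/\ep$. For $U_s$
we use scalar QED, with form factor $-2G/\ep$ and real amplitude
\[
\frac{(q-2p_2)^\mu(2p_1+p_3)^\nu}{y_{13}}
-\frac{(2p_1-q)^\mu(2p_2+p_3)^\nu}{y_{23}}-2g^{\mu\nu}.
\]
For the Yukawa terms we take two Dirac fermions and a complex scalar, with
outgoing charges $e_1+e_2+e_3=0$. In units of $y^2/16\pi^2$ this model has
$Y_f=(e_1^2+e_2^2)/2$ and $Y_s=4e_3^2$. Its form factors are
$-[(1-2\ep)e_2+e_3]\,G/(2-2\ep)$ for the first fermion and $2e_3G$ for the
scalar. The real amplitude is $\sum_ie_iX_i^\mu$, where
\[
X_1^\mu=-\frac{\bar u\gamma^\mu{\not p}_3v}{y_{23}},\qquad
X_2^\mu=-\frac{\bar u{\not p}_3\gamma^\mu v}{y_{13}},\qquad
X_3^\mu=\frac{(2p_3-q)^\mu\,\bar uv}{y_{12}} .
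\]
Its square, which is doubled by the charge-conjugate final state, is
\[
4(1-\ep)\left[e_1^2\Big(1+\frac{y_{13}}{y_{23}}\Big)
+e_2^2\Big(1+\frac{y_{23}}{y_{13}}\Big)\right]
+2e_3^2\left[\frac1{y_{12}}-2(1-\ep)\right].
\]
The results are collected in Table~\ref{tab}.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
 & $V$ & $M$ & $\langle M\rangle$\\ \hline
$U_f$ & $-4(1-\ep)(2-\ep+2\ep^2)/\ep$ & $8(1-\ep)[E+(1-\ep)W-2\ep]$
 & $16(1-\ep)(2-6\ep+5\ep^2-2\ep^3)/\ep^2$\\
$U_s$ & $-1/\ep$ & $E+4(1-\ep)$ & $2(1-\ep)(2-3\ep+2\ep^2)/\ep^2$\\
$Y_f$ & $4(1-2\ep)$ & $8(1-\ep)(2+W)$ & $-16(1-\ep)(1-2\ep)/\ep$\\
$Y_s$ & $\frac12+\ep$ & $1/y_{12}-2(1-\ep)$ & $-(2-\ep-2\ep^2)/\ep$\\ \hline
\end{tabular}
\caption{Coefficients of the four invariants in Eq.~(\ref{Pi2}). Here
$E=2y_{12}/(y_{13}y_{23})$, $W=y_{13}/y_{23}+y_{23}/y_{13}$, and
$\langle M\rangle$ is the average over the $d$-dimensional phase space.}
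\label{tab}
\end{table}

All the integrals are of Dirichlet type, and the phase-space volume is
$\Gamma(1-\ep)^3/\Gamma(3-3\ep)$. The second term in the bracket of
Eq.~(\ref{Pi2}) is therefore $g\kappa\langle M\rangle/[2(1-3\ep)(2-3\ep)]$,
with
\[
\kappa=\frac{\Gamma(1+2\ep)\Gamma(1-2\ep)^2}
{\Gamma(1+\ep)^2\Gamma(1-\ep)\Gamma(1-3\ep)}
=1-6\zeta_3\ep^3-9\zeta_4\ep^4+\dots
\]
Expanding, we find $\Pi_2=g^2(q_{-1}/\ep+q_0+q_1\ep+\dots)$, where
\begin{align}
q_{-1}&=2U_f+U_s-2Y_f,\nonumber\\
q_0&=\left(\tfrac{55}{3}-16\zeta_3\right)U_f+\left(\tfrac{43}{6}-2\zeta_3\right)U_s
-11Y_f-\tfrac34Y_s,\label{qs}\\
q_1&=\left(\tfrac{1711}{18}-\tfrac{152}{3}\zeta_3-24\zeta_4\right)U_f
+\left(\tfrac{1231}{36}-\tfrac{28}{3}\zeta_3-3\zeta_4\right)U_s\nonumber\\
&\quad-\left(\tfrac{259}{6}-8\zeta_3\right)Y_f
-\left(\tfrac{137}{24}-\zeta_3\right)Y_s .\nonumber
\end{align}

We shall need one more number from the same matrix elements. Weight each
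final-state parton with its colour charge, as in the charge flux of
Ref.~[\ref{HM}]. Then split the rate into the parts $w_L$ and $w_T$ in which
the current is polarized along and across that parton's direction. We normalize
to $w_L+w_T=b+2q_{-1}$. Free fields have $w_T=\frac43T_f$ and
$w_L=\frac16T_s$, so that
\begin{equation}\label{nu}
3w_L-\tfrac32w_T=\nu+\delta\nu,\qquad \nu=\tfrac12T_s-2T_f .
\end{equation}
The number $\nu$ counts bosonic minus fermionic states. Its correction can be
written in two ways,
\[
\delta\nu=\tfrac92\,\delta w_L-3q_{-1}=6q_{-1}-\tfrac92\,\delta w_T .
\]
For each invariant, one of $\delta w_L$ and $\delta w_T$ is free of infrared
singularities.

In the Yukawa model, the weight of parton $k$ follows from
$f^{ABC}\bT_i^A\bT_k^B\bT_j^C$ and colour conservation. It is
$-\frac12\sum_{i\ne k}\bT_i\cdot\bT_k\,|X_i-X_k|^2$. The longitudinal part is
obtained by contracting the current with $2p_k/x_k$, where $x_k=2p_k\cdot q$.
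In units of $\bar uv$,
\begin{align*}
p_1\cdot(X_1,X_2,X_3)&=\Big(0,\,-1,\,\frac{x_1}{2y_{12}}-1\Big),&
p_3\cdot(X_1,X_2,X_3)&=\Big(0,\,0,\,-\frac{x_3}{2y_{12}}\Big).
\end{align*}
In the gauge models each charged parton carries half of the rate. Using the
symmetry $1\leftrightarrow2$, the finite projections in four dimensions are
\[
M_L=\frac{16y_{12}}{x_1^2}\quad(U_f\ {\rm and}\ Y_f),\qquad
M_T=4\quad(U_s),\qquad M_T=\frac{2}{x_1}-2\quad(Y_s).
\]
They integrate to $8$, $2$ and $1$. Only the last is accompanied by a virtual
term: the fermionic part $\ep$ of $V$ adds $2\ep G\to2$. A unit Born rate
corresponds to $w=1/3$. Hence $\delta w_L=8/3$ for $U_f$ and $Y_f$,
$\delta w_T=2/3$ for $U_s$, and $\delta w_T=1$ for $Y_s$. It follows that
\begin{equation}\label{dnu}
\delta\nu=6U_f+3U_s+18Y_f-\tfrac92Y_s .
\end{equation}

\subsection{Wilson lines}\label{wl}

The terms of $K$ and $f$ without a factor $C_A$ come from the exchange of one
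dressed gluon in $\ln S$. Expand $1/h=\sum_\delta c_\delta(k^2)^{-\delta}$ in
the bare couplings. The cut of $(k^2)^{-1-\delta}$ has the spectral density
$(k^2)^{-1-\delta}/[\Gamma(-\delta)\Gamma(1+\delta)]$. We integrate the
eikonal factor over $k_\perp$ and $k^\pm$, with the Laplace weight
$\exp(-2k^0e^{-\gamma_E}/Q)$, and obtain
\[
\ln S=4C_R\sum_\delta c_\delta\,
\frac{e^{(\ep-2\eta)\gamma_E}\,\Gamma(1-\eta)}{\Gamma(1-\ep+\eta)}\,
\frac{(Q^2)^{-\eta}}{\eta^2},\qquad \eta=\ep+\delta .
\]
The last factor equals
$\int_{Q^2}^\infty(dk^2/k^2)\ln(k^2/Q^2)\,(k^2)^{-\eta}$, and under this
integral $\eta$ acts as $-d/d\ln k^2$. Terms of order $\eta^2$ in the
prefactor produce no poles. Up to finite terms, therefore,
\[
\ln S=4C_R\int_{Q^2}^\infty\frac{dk^2}{k^2}\ln\frac{k^2}{Q^2}\;X,\qquad
X=\Big[1-(\zeta_2\ep+\zeta_3\ep^2+\dots)\frac{d}{dL}\Big]\bar a ,
\]
where $\bar a=\sigma(k^2)^{-\ep}/h(k^2)$ and the couplings are evaluated at
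$\mu=k$. Inserting (\ref{dec}), integrating by parts and comparing with
Eq.~(\ref{defs}), we find
\begin{equation}
K=[X],\qquad f=-4\,[\widetilde X].
\end{equation}

The required expansion is
\begin{align*}
\bar a={}&\sigma a
-a^2\left[p_0+\left(p_1-\tfrac12\zeta_2b\right)\ep
+\left(p_2-\zeta_2p_0-\tfrac73\zeta_3b\right)\ep^2\right]\\
&+a^3p_0\left[p_0+(2p_1-\zeta_2b)\,\ep\right]
-a^2\left[q_0+(q_1-\zeta_2q_{-1})\,\ep\right]+\dots,
\end{align*}
and the running is $da/dL=-a(\ep-ba-2aq_{-1})$. For the terms without $q_i$,
the operation $[\,\cdot\,]$ sets $\ep=ba$. This is the familiar fixed-point
evaluation of bubble chains [\ref{largenf}]. For $X=a^n\ep^j$ it gives
\[
[\widetilde X]=-b^{j-1}a^{n+j-1}\sum_{i=0}^{j-1}\frac1{n+i}.
\]
For the terms linear in $q_i$ we use
\[
\ep a^2q_i=-\frac13\frac{d(a^2q_i)}{dL},\qquad
\ep^2a=-\frac{d}{dL}\left(\ep a+\tfrac23a^2q_{-1}\right),\qquad
[\ep a]=2a^2q_{-1}.
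\]
The terms without $C_A$ are then
\begin{align}
K_{\rm m}={}&a-a^2(p_0+q_0)+a^3(p_0^2-bp_1),\label{Km}\\
f_{\rm m}={}&a^2\left(2\zeta_2b-2p_1+4\zeta_2q_{-1}-\tfrac43q_1\right)\nonumber\\
&+a^3\left(\tfrac83p_0p_1-\tfrac{10}{3}bp_2-2\zeta_2bp_0
+\tfrac{28}{3}\zeta_3b^2\right).\label{fm}
\end{align}

\subsection{The end-point of the gluon splitting function}\label{ep}

We now compute $\Delta$ at first order in $C_A$. We renormalize the twist-two
gluon operator in a background field [\ref{BB}]. The renormalization of the
background legs supplies the term $\beta$ in $B_g$, so $\Delta$ comes from the
one-particle irreducible diagrams. Once the matter is integrated out, the terms
of first order in $C_A$ have a single loop of the quantum gluon field
${\cal Q}$.

Take a plane-wave background $e_\mu e^{ip\cdot x}$ with $p^2=e\cdot p=0$. We
use a Euclidean metric with complex vectors and suppress the colour generator.
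The gluon enters with momentum $k$ and leaves with $k'=k+p$. We define
\begin{gather*}
k_v=k+vp,\qquad \vb=1-v,\qquad s=k_v^2,\qquad t=2k\cdot p,\\
\varphi_{\mu\nu}=p_\mu e_\nu-p_\nu e_\mu,\qquad
\chi_\mu=2\varphi_{\mu\alpha}k_\alpha .
\end{gather*}
All $v$-integrals run from 0 to 1.

Let $\Box=-D^2\delta_{\mu\nu}+2iF_{\mu\nu}$ be the usual spin-one operator. To
first order in the background, any function $H(\Box)$ has the kernel
$-2(e\cdot k\,\delta_{\mu\nu}+\varphi_{\mu\nu})\int dv\,H'(s)$. We write the
quadratic action of ${\cal Q}$ as
\begin{equation}\label{kernel}
\Box\,h(\Box)+D_\mu\,h(-D^2)\,D_\nu+R_{\mu\nu}.
\end{equation}
The Yang--Mills action is contained in the first two terms. The first-order
part of these two terms is
\begin{equation}\label{Kmin}
\int dv\left[-2(e\cdot k\,\delta_{\mu\nu}+\varphi_{\mu\nu})(sh)'
+2\,e\cdot k\,k'_\mu k_\nu\,h'\right]
+h(k^2)\,e_\mu k_\nu+h(k'^2)\,k'_\mu e_\nu .
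\end{equation}

To find $R$ we compute the matter triangles. The parameter $v$ combines the two
propagators next to the on-shell leg, and what remains is a bubble integral
with momentum $k_v$. A complex scalar ($T_s=2$) gives
\begin{multline*}
-G\int dv\,s^{-\ep}\Big\{\frac{2\ep\,e\cdot k}{s}
(\omega k_{v\mu}k_{v\nu}-v\vb\,p_\mu p_\nu)+(1-\omega)\,e\cdot k\,\delta_{\mu\nu}\\
-e_\mu(\omega k_v+vp)_\nu-(\omega k_v-\vb p)_\mu e_\nu\Big\}.
\end{multline*}
For a Dirac fermion ($T_f=1$), with $l$ the momentum between the two combined
propagators, we use
\[
({\not l}+\vb{\not p}){\not e}({\not l}-v{\not p})
=2\,e\cdot l\,{\not l}-l^2{\not e}
+\vb\,{\not p}{\not e}{\not l}+v\,{\not l}{\not p}{\not e}.
\]
The first two terms differentiate the vacuum polarization, and the result is
\begin{multline*}
-4(1-\ep)\,\omega G\int dv\;e\cdot\frac{\partial}{\partial k_v}
\left[s^{-\ep}(s\,\delta_{\mu\nu}-k_{v\mu}k_{v\nu})\right]\\
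-2G\int dv\,s^{-\ep}\Big[(1-\ep)\varphi_{\mu\nu}+\frac{\ep}{s}N_{\mu\nu}\Big],
\end{multline*}
where $N_{\mu\nu}=\vb\,\chi_\mu k_{v\nu}-v\,k_{v\mu}\chi_\nu-s\,\varphi_{\mu\nu}$.

We subtract (\ref{Kmin}) from each of these, with $h\to\Pi_1s^{-\ep}$. Since
$ds/dv=t$, integration by parts gives
\begin{gather}
(k^2)^{-\ep}=\int dv\,s^{-\ep}\Big(1+\frac{\ep\vb t}{s}\Big),\qquad
(k'^2)^{-\ep}=\int dv\,s^{-\ep}\Big(1-\frac{\ep vt}{s}\Big),\nonumber\\
\int dv\,v\vb\,\ep t\,s^{-1-\ep}=\int dv\,(1-2v)\,s^{-\ep}.\label{ibp}
\end{gather}
With these identities the fermionic remainder is found to be $-2$ times the
scalar one, for all $\ep$:
\begin{equation}\label{R}
R_{\mu\nu}=\nu\,\ep\,\omega G\int dv\,s^{-1-\ep}
\left\{N_{\mu\nu}+(1-\ep)\,v\vb\,(\chi_\mu p_\nu+p_\mu\chi_\nu)\right\}.
\end{equation}
The prefactor $\nu$ is that of Eq.~(\ref{nu}). The tensor $R$ is finite and, by
(\ref{ibp}), transverse. Related supersymmetric cancellations in the
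three-gluon vertex are described in Ref.~[\ref{Binger}].

We choose the gauge-fixing term that cancels the middle term of
(\ref{kernel}). With ${\cal D}(s)=1/(sh(s))$, the propagator is
$\delta_{\mu\nu}{\cal D}$ at zeroth order. At first order it is
\begin{equation}\label{prop}
{\cal G}_{\mu\nu}=-2(e\cdot k\,\delta_{\mu\nu}+\varphi_{\mu\nu})
\int dv\,{\cal D}'(s)-{\cal D}(k'^2)\,R_{\mu\nu}\,{\cal D}(k^2).
\end{equation}

Let $n$ be the light-like direction of the operator, with $n\cdot p=1$ and
$n\cdot e=0$. Let $\bar e$ be transverse to $n$ and $p$, with
$\bar e\cdot e=1$. Three classes of diagram occur.
\begin{enumerate}
\item Two gluons from the Wilson line are contracted with each other. This
gives $n^2=0$.
\item Each of the two field strengths supplies one quantum gluon. These
diagrams have no eikonal denominator from the Wilson line. They could be
singular at $x\to1$ only through eikonal emission from the incoming gluon on
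both sides of the cut. In our gauge that is proportional to
$p_\mu p_\nu\delta_{\mu\nu}=0$. They contribute neither to $K$ nor to $B_g$.
Mixing with the matter operators is likewise suppressed at $x\to1$.
\item One field strength is the background. The other is expanded, together
with its Wilson line, to second order in ${\cal Q}$. Relative to the tree
term this gives $-[n\cdot{\cal Q}(k'),\,m\cdot{\cal Q}(-k)]/u$, where
$u=n\cdot k'$ and $m=\bar e+(\bar e\cdot k)\,n$.
\end{enumerate}
The virtual part of the third class is
$-\delta(1-x)\int(dk_\perp^2/k_\perp^2)\int_0^1du\,\rho(u)/u$, with
\begin{equation}
\rho(u)=2C_A\,\sigma\,(k_\perp^2)^{1-\ep}\int\frac{d^2k_\parallel}{\pi}\,
\delta(u-n\cdot k')\;n\cdot{\cal G}\cdot m .
\end{equation}
The real part comes from the other end of the Wilson-line integral. It has
$\rho(1-x)/(1-x)$ in place of $-\delta(1-x)\int du\,\rho(u)/u$, up to terms
that are integrable at $x=1$. The function $\rho$ is finite after coupling
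renormalization, so Eq.~(\ref{dec}) applies:
\begin{equation}\label{Drho}
4C_AK=[\rho(0)],\qquad \Delta=-\int_0^1\frac{du}{u}\,[\rho(u)-\rho(0)].
\end{equation}

Because $n^2=0$, integrating a function of $k_v^2$ over $k_\parallel$ sets
$n\cdot k_v=0$, that is $u=1-v$. Also $n\cdot m=0$ and
$n\cdot\varphi\cdot m=1$. The first term of (\ref{prop}) thus gives a $\rho$
that is independent of $u$, {\em whatever the function $h$}. All of $\Delta$
comes from $R$.

For the chain of one-loop matter insertions we evaluate $[\rho]$ at $\ep=ba$.
There $1/a_0=0$ and ${\cal D}(s)=s^{\ep-1}/\Pi_1$. The first term of
(\ref{prop}) gives $4C_AK=4C_A\sigma/\Pi_1$, in agreement with
Eq.~(\ref{Km}). In the second term we average over transverse directions,
$2(e\cdot k)(\bar e\cdot k)\to k_\perp^2/(1-\ep)$, and remove $t$ by
Eq.~(\ref{ibp}):
\begin{align}
\frac{n\cdot R\cdot m}{\nu\,\omega G}={}&
\frac{\ep\,k_\perp^2}{1-\ep}\int dv\,s^{-1-\ep}
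\left[2(2-\ep)\,v\vb+u(1-2v)\right]\nonumber\\
&+\int dv\,s^{-\ep}\left[2(1-\ep)-2(2-\ep)\,\vb+u\right]-u\,(k'^2)^{-\ep}.
\label{nRm}
\end{align}
At small $u$ we have $s\simeq\vb k^2\gg k_\perp^2$, and
$\int dv\,\vb^{-\ep}[2(1-\ep)-2(2-\ep)\vb]=0$. So $R$ does not contribute to
$\rho(0)$.

In the terms of (\ref{nRm}) with an explicit $u$, this factor cancels the
$1/u$ of Eq.~(\ref{Drho}). The $k_\parallel$ integral then depends only on the
sum of the exponents, and these terms add up to zero. For the other two terms,
Feynman parameters give
\[
\int\frac{d^2k_\parallel}{\pi}\,
\frac{1}{n\cdot k'\,(k'^2)^{\lambda_1}(k^2)^{\lambda_2}s^{\lambda_3}}
=\frac{(k_\perp^2)^{1-\lambda_1-\lambda_2-\lambda_3}}{\lambda_2+\lambda_3-1}\;
{}_2F_1(1,\lambda_3;\lambda_2+\lambda_3;v),
\]
with $\lambda_1=\lambda_2=1-\ep$. For $\lambda_3=1+\ep$ the hypergeometric
function is $(\vb^{-\ep}-1)/(\ep v)$, and the first line of (\ref{nRm})
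contributes $\ep/(1-\ep)$.

For $\lambda_3=\ep$ we set $\lambda_2=1-\ep+\tau$ and let $\tau\to0$ at the
end. This is allowed because the cancellation at small $u$ holds for every
$\tau$. With $z_j=(\ep)_j/(1+\tau)_j$, the second line contributes
\[
\frac2\tau\sum_{j\ge0}z_j\left(\frac{2-\ep}{j+2}-\frac1{j+1}\right)
=2-2\sum_{j\ge0}\frac{z_j}{j+1}\;\longrightarrow\;-\frac{2\ep}{1-\ep}.
\]
The equality follows by summing the differences of $z_j(j+\tau)/(j+1)$.

The total is $-\ep/(1-\ep)$. Hence, at first order in $C_A$ and to all orders
in one-loop matter insertions,
\begin{align}
\Delta&=-\left.\frac{4C_AK\,\ep\,\nu}{(1-\ep)\,[8(1-\ep)T_f+T_s]}\right|_{\ep=ba}
\nonumber\\
&=-\tfrac23C_A\nu\,a^2+\tfrac1{54}C_A(4T_f-T_s)(8T_f-5T_s)\,a^3+\dots
\label{Dchain}
\end{align}

It remains to include the two-loop matter corrections. The correction $\Pi_2$
to $h$ leaves the first term of (\ref{prop}) flat in $u$. The correction to $R$
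enters $\rho$ at three loops and is needed only at $\ep=0$. The on-shell limit
commutes with $\ep\to0$, because current conservation attaches a factor $p^2$
to every term that is non-analytic in $p^2$.

At first order in the matter couplings no coupling is renormalized. The
three-point function of the currents is therefore conformally invariant at
separated points. Its $f^{ABC}$ part has exactly two conformal structures, which
are spanned by the free fermion and the free scalar [\ref{Schreier}]. Contact
terms are fixed by the Ward identity up to a multiple of the Yang--Mills vertex,
and that vertex does not contribute to $R$. Thus $R$ keeps the form (\ref{R}),
with corrected values of $T_f$ and $T_s$.

The charge flux is linear in the same three-point function [\ref{HM}]. The
corrected values are therefore $\frac34w_T$ and $6w_L$, and by Eq.~(\ref{nu})
the whole effect is
\begin{equation}\label{repl}
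\nu\to\nu+\delta\nu
\end{equation}
in the first term of Eq.~(\ref{Dchain}).

\subsection{The last three coefficients}

We combine Eqs.~(\ref{Km}), (\ref{fm}), (\ref{Dchain}) and (\ref{repl}) with
the QCD input of Sect.~2. Through three loops,
\begin{align}
K={}&K_{\rm m}+a^2C_A\left(\tfrac{67}{9}-2\zeta_2\right)
+a^3C_A^2\left(\tfrac{245}{6}-\tfrac{268}{9}\zeta_2+\tfrac{22}{3}\zeta_3
+22\zeta_4\right)\nonumber\\
&+a^3C_AT_f\left(-\tfrac{418}{27}+\tfrac{80}{9}\zeta_2-\tfrac{56}{3}\zeta_3\right)
+a^3C_AT_s\,x_K,\label{Kres}\\[1ex]
f={}&f_{\rm m}+a^2C_A\left(\tfrac{808}{27}-\tfrac{22}{3}\zeta_2-28\zeta_3\right)
\nonumber\\
&+a^3C_A^2\left(\tfrac{136781}{729}-\tfrac{12650}{81}\zeta_2-\tfrac{1316}{3}\zeta_3
+176\zeta_4+\tfrac{176}{3}\zeta_2\zeta_3+192\zeta_5\right)\nonumber\\
&+a^3C_AT_f\left(-\tfrac{23684}{729}+\tfrac{5656}{81}\zeta_2
+\tfrac{1456}{27}\zeta_3-96\zeta_4\right)+a^3C_AT_s\,x_f,\label{fres}\\[1ex]
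\Delta={}&a^2C_A\left[12\zeta_3C_A-\tfrac23(C_A+\nu+\delta\nu)\right]
+\tfrac1{54}a^3C_A(4T_f-T_s)(8T_f-5T_s)\nonumber\\
&+a^3C_A^3\left(-\tfrac{362}{27}+\tfrac83\zeta_2+\tfrac{536}{3}\zeta_3
+\tfrac{55}{3}\zeta_4-16\zeta_2\zeta_3-80\zeta_5\right)\nonumber\\
&+a^3C_A^2T_f\left(\tfrac{716}{27}-\tfrac{16}{3}\zeta_2-\tfrac{160}{3}\zeta_3
-\tfrac{20}{3}\zeta_4\right)+a^3C_A^2T_s\,x_\Delta .\label{Dres}
\end{align}
We shall show that
\begin{align}
x_K&=-\tfrac{265}{108}+\tfrac{16}{9}\zeta_2-\tfrac73\zeta_3,\nonumber\\
x_f&=-\tfrac{14615}{1458}+\tfrac{971}{81}\zeta_2+\tfrac{332}{27}\zeta_3-12\zeta_4,
\label{xres}\\
x_\Delta&=-\tfrac{86}{27}+\tfrac43\zeta_2-\tfrac{32}{3}\zeta_3-\tfrac56\zeta_4 .
\nonumber
\end{align}

In ${\cal N}=4$ super-Yang--Mills theory, with $C_A=C_F=1$, the invariants are
$T_f=2$, $T_s=6$, $U_f=2a$, $U_s=Y_f=6a$ and $Y_s=24a$. Tree-level relations
between the couplings are enough here, since the Yukawa couplings first appear
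at three loops. We then have $\beta_0=0$, $a_e=a$ and
\begin{gather*}
a'=a\left(1+\tfrac13a-\tfrac{14}{9}a^2\right),\qquad
\delta\nu=30a,\qquad q_{-1}=-2a,\\
q_0=-\left(\tfrac{13}{3}+44\zeta_3\right)a,\qquad
q_1=-\left(\tfrac{13}{18}+\tfrac{256}{3}\zeta_3+66\zeta_4\right)a .
\end{gather*}
Equation (\ref{primed}) reduces to $K=K'$, $\Delta=B_g'$ and $f=f'+2c$, where
$f'=-2(\gamma_g'+B_g')$.

At two loops these three relations hold identically. At three loops the terms
of highest weight also match identically. What remains of the first two
relations is
\begin{align*}
\tfrac{79}{6}-12\zeta_2+14\zeta_3+6x_K&=-\tfrac{14}{9}-\tfrac43\zeta_2,\\
\tfrac{172}{9}-8\zeta_2+72\zeta_3+5\zeta_4+6x_\Delta&=8\zeta_3 .
\end{align*}
This fixes $x_K$ and $x_\Delta$. The shift (\ref{shift}) now gives
\begin{align}
\partial K^{(2)}={}&-\tfrac49C_Aa^2,\qquad
\partial^2K^{(3)}=\tfrac2{27}C_A^2a^3,\nonumber\\
\partial K^{(3)}={}&a^3C_A\left[C_A\left(-\tfrac{1039}{108}+\tfrac{16}{9}\zeta_2
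-\tfrac13\zeta_3\right)+\tfrac2{27}T_s\right]\nonumber\\
&+a^2a_eT_f\left(\tfrac{11}{2}C_F+\tfrac32C_A\right).\label{dK}
\end{align}
For the ${\cal N}=4$ theory, Eq.~(\ref{cgen}) then yields
$c=\frac89a^2-(\frac{505}{81}+\frac{64}{27}\zeta_2-\frac49\zeta_3)\,a^3$. The
third relation becomes
\[
\tfrac{11585}{243}-\tfrac{230}{3}\zeta_2-\tfrac{824}{9}\zeta_3+72\zeta_4+6x_f
=-\tfrac{1010}{81}-\tfrac{128}{27}\zeta_2-\tfrac{160}{9}\zeta_3 ,
\]
which fixes $x_f$ and completes the derivation of Eq.~(\ref{xres}).

\section{The three-loop transition rule}

\subsection{Result for QCD}

We apply the shift (\ref{shift}) to $\gh_g=-\Delta-C_Af/2$ and set $T_s=0$:
\begin{align}
\partial\gh_g^{(2)}={}&a^2C_A^2\left(\tfrac{35}{27}-\tfrac16\zeta_2\right),
\nonumber\\
\partial\gh_g^{(3)}={}&a^3C_A^3\left(\tfrac{96209}{2916}-\tfrac{1511}{162}\zeta_2
-\tfrac{46}{27}\zeta_3+\tfrac{29}{6}\zeta_4\right)\nonumber\\
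&+a^3C_A^2T_f\left(\tfrac{1346}{729}+\tfrac{26}{27}\zeta_2-\tfrac{56}{27}\zeta_3\right)
\label{dg}\\
&+a^2a_eC_AT_f\left[C_F\left(-\tfrac{151}{18}+2\zeta_2+\tfrac83\zeta_3\right)
+C_A\left(-\tfrac{245}{18}+\tfrac43\zeta_3\right)\right].\nonumber
\end{align}
Equations (\ref{cgen}), (\ref{rgen}), (\ref{dK}) and (\ref{dg}) give the two
functions in the master formula (\ref{master}). With $a$ the \MS\ coupling and
$T_f=n_f/2$,
\begin{align}
c={}&\tfrac89C_Aa^2
+a^3C_A^2\left(\tfrac{1055}{81}-\tfrac{64}{27}\zeta_2+\tfrac49\zeta_3\right)
-a^2a_eT_f\left(\tfrac{22}{3}C_F+2C_A\right),\label{cres}\\[1ex]
r_g={}&a^2C_A^2\left(-\tfrac{35}{54}+\tfrac1{12}\zeta_2\right)
+a^3C_A^3\left(-\tfrac{97325}{8748}+\tfrac{760}{243}\zeta_2+\tfrac{46}{81}\zeta_3
-\tfrac{29}{18}\zeta_4\right)\nonumber\\
&+a^3C_A^2T_f\left(-\tfrac{1346}{2187}-\tfrac{26}{81}\zeta_2
+\tfrac{56}{81}\zeta_3\right)\nonumber\\
&+a^2a_eC_AT_f\left[C_F\left(\tfrac{151}{54}-\tfrac23\zeta_2-\tfrac89\zeta_3\right)
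+C_A\left(\tfrac{245}{54}-\tfrac49\zeta_3\right)\right].\label{rres}
\end{align}
The poles of the FDH amplitude are predicted by Eq.~(\ref{Gam}), with $K'$ and
$\gamma_g'=-\beta'-\Delta'-C_Af'/2$ taken from Eq.~(\ref{primed}). The quartic
$\ep$-scalar couplings enter the rule only through the known ratio $a'/a$.

\subsection{Checks}

The following comparisons use information that did not enter the derivation.

{\it Two loops.} Our formulae give $4\,\partial K^{(2)}=-\frac{16}{9}C_Aa^2$ and
$\partial\gamma_g^{(2)}=(\frac{98}{27}-\frac16\zeta_2)C_A^2a^2-2C_FT_f\,aa_e$.
These agree with Refs.~[\ref{GSS},\ref{BGSSV}].

{\it Three-loop QCD.} The $T_f^2$ and $C_FT_f$ terms of $K$, $f$ and $\Delta$
were computed in Sect.~4 rather than taken from QCD. All six agree with
Refs.~[\ref{MVV}]. In particular, the $C_AC_Fn_f$ coefficients of $B_g$ and
$\beta$ differ by $-\frac{241}{18}+\frac{205}{18}=-2$. This is what
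Eqs.~(\ref{dnu}) and (\ref{repl}) require.

{\it Four-loop QCD.} The next term of Eq.~(\ref{Dchain}) is
$-\frac{16}{81}C_An_f^3a^4$. The published coefficients of $B_g$ and $\beta$
are $\frac5{243}$ and $\frac{53}{243}$ [\ref{B4},\ref{vRVL}], and their
difference agrees.

{\it Supersymmetric matter.} Equation (\ref{dnu}) vanishes for ${\cal N}=1$
QED, where $(U_f,U_s,Y_f,Y_s)\propto(1,4,1,8)$, and for the Wess--Zumino model,
where $Y_s=4Y_f$. For ${\cal N}=2$ QED in dimensional reduction the invariants
are $a\,(1,4,3+\ep,16)$. Equation (\ref{qs}) then gives
\[
\Pi_2=-4ag^2\left[6\zeta_3+(12\zeta_3+9\zeta_4)\,\ep\right],
\]
so the pole and all rational terms cancel.

Two more cancellations test the coefficients fixed from ${\cal N}=4$. We have
not proved that they must occur, and we have not used them. We set $C_A=1$.

{\it The coefficient $x_\Delta$.} In ${\cal N}=1$ super-Yang--Mills theory,
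keep only the rational and pure $\zeta_2$ terms. Our formulae and the four-loop
results of Refs.~[\ref{B4},\ref{vRVL}] give
\[
\Delta=-2a^3+\left(\tfrac{416}{9}-\tfrac{752}{9}+8\zeta_2\right)a^4,\qquad
\partial\Delta=-\tfrac13a^2+\left(-\tfrac{49}{9}+\tfrac43\zeta_2\right)a^3 .
\]
To this order $\Delta'$ is $\Delta+2\ep\,\partial\Delta$, evaluated at
$\ep=-\beta'=-3a'-6a'^2$ and $a=a'(1-a'/3)$. The coefficient of $a'^3$ is
$-2+2=0$. The coefficient of $a'^4$ depends on $x_\Delta$, and it is
\[
2-\tfrac{112}{3}+8\zeta_2+\tfrac83+\tfrac{98}{3}-8\zeta_2=0 .
\]

{\it The coefficient $x_f$.} In ${\cal N}=2$ super-Yang--Mills theory,
$T_f=1$, $T_s=2$, $(U_f,U_s,Y_f,Y_s)=a\,(1,2,1,4)$ and $\beta_0=2$. The
rational part of Eq.~(\ref{fres}) is $\frac{160}{9}a^2-\frac{922}{81}a^3$.
Equation (\ref{primed}) converts it to
\[
16a'^2-\tfrac{64}{3}a'^3=8\beta_0a'^2-\tfrac{16}{3}\beta_0^2a'^3 .
\]
This is exactly what Eq.~(\ref{fm}) gives for a chain of supersymmetric
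bubbles, $\Pi_1=-\beta_0G$.

\section{Conclusion}

We have extended the transition rules between dimensional reduction and the
\MS\ scheme to three loops for gluon amplitudes. The finite remainders are
related by
\[
{\cal H}'=\left(\frac{a'}{a}\right)^{n_g/2}
\exp\Big(-c\sum_{i<j}\bT_i\cdot\bT_j\ln\frac{\mu^2}{-s_{ij}}-n_g\,r_g\Big){\cal H},
\]
with $c$ and $r_g$ given in Eqs.~(\ref{cres}) and (\ref{rres}). At one loop
this is the rule of Refs.~[\ref{KST},\ref{CST}], and at two loops it is that of
Refs.~[\ref{GSS},\ref{BGSSV}].

As at one loop, the new information comes largely from real emission. The
Yukawa couplings enter only through the total rate and the charge flux in the
decay of a current into three partons. Equations (\ref{Kres})--(\ref{xres})
also hold for physical scalars. With the known three-loop $\beta$-function
[\ref{PT}], they give the three-loop poles of gluon amplitudes in theories such
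as massless supersymmetric QCD.

For amplitudes with quark legs, Eq.~(\ref{master}) and the function $c$ remain
valid, but the three-loop term of $r_q$ is not determined here. An
$\ep$-scalar can attach to the open quark line, and the resulting colour
structures are more numerous than our constraints. This term is independent of
the process, so a three-loop quark form factor computed in FDH would supply it.

\section*{References}
\begin{enumerate}\small
\item\label{Siegel} W.~Siegel, Phys.\ Lett.\ B84 (1979) 193;
Z.~Bern and D.A.~Kosower, Nucl.\ Phys.\ B379 (1992) 451.
\item\label{KST} Z.~Kunszt, A.~Signer and Z.~Tr\'ocs\'anyi,
Nucl.\ Phys.\ B411 (1994) 397.
\item\label{CST} S.~Catani, M.H.~Seymour and Z.~Tr\'ocs\'anyi, hep-ph/9610553.
\item\label{CDT} S.~Catani, S.~Dittmaier and Z.~Tr\'ocs\'anyi,
Phys.\ Lett.\ B500 (2001) 149;
A.~Signer and D.~St\"ockinger, Nucl.\ Phys.\ B808 (2009) 88.
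\item\label{JJR} I.~Jack, D.R.T.~Jones and K.L.~Roberts,
Z.\ Phys.\ C62 (1994) 161; C63 (1994) 151.
\item\label{Kilgore} W.B.~Kilgore, Phys.\ Rev.\ D83 (2011) 114005;
D86 (2012) 014019.
\item\label{BDD} Z.~Bern, A.~De~Freitas and L.~Dixon, JHEP 03 (2002) 018;
Z.~Bern, A.~De~Freitas, L.~Dixon and H.L.~Wong, Phys.\ Rev.\ D66 (2002) 085002.
\item\label{GSS} C.~Gnendiger, A.~Signer and D.~St\"ockinger, arXiv:1404.2171.
\item\label{BGSSV} A.~Broggio, C.~Gnendiger, A.~Signer, D.~St\"ockinger and
A.~Visconti, arXiv:1506.05301.
\item\label{GSV} C.~Gnendiger, A.~Signer and A.~Visconti, arXiv:1607.08241.
\item\label{HJKMS} R.V.~Harlander, D.R.T.~Jones, P.~Kant, L.~Mihaila and
M.~Steinhauser, hep-ph/0610206.
\item\label{threeloop} F.~Caola, A.~Chakraborty, G.~Gambuti, A.~von~Manteuffel
and L.~Tancredi, Phys.\ Rev.\ Lett.\ 128 (2022) 212001;
X.~Guan, B.~Mistlberger and M.S.~Ruf, arXiv:2607.12033.
\item\label{GHKM} A.~Grozin, J.M.~Henn, G.P.~Korchemsky and P.~Marquard,
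arXiv:1510.07803.
\item\label{HPSW} J.M.~Henn, T.~Peraro, M.~Stahlhofen and P.~Wasser,
arXiv:1901.03693.
\item\label{MV} M.E.~Machacek and M.T.~Vaughn, Nucl.\ Phys.\ B222 (1983) 83.
\item\label{BN} T.~Becher and M.~Neubert, arXiv:0903.1126;
E.~Gardi and L.~Magnea, arXiv:0901.1091.
\item\label{ADG} \O.~Almelid, C.~Duhr and E.~Gardi, arXiv:1507.00047.
\item\label{Dixon} L.J.~Dixon, arXiv:0901.3414.
\item\label{DMS} L.J.~Dixon, L.~Magnea and G.~Sterman, arXiv:0805.3515;
G.~Falcioni, E.~Gardi and C.~Milloy, JHEP 11 (2019) 100.
\item\label{PT} A.G.M.~Pickering, J.A.~Gracey and D.R.T.~Jones,
Phys.\ Lett.\ B510 (2001) 347;
C.~Poole and A.E.~Thomsen, JHEP 09 (2019) 055.
\item\label{MVV} S.~Moch, J.A.M.~Vermaseren and A.~Vogt, hep-ph/0403192 and
hep-ph/0508055; A.~Vogt, S.~Moch and J.A.M.~Vermaseren, hep-ph/0404111.
\item\label{vRVL} T.~van~Ritbergen, J.A.M.~Vermaseren and S.A.~Larin,
Phys.\ Lett.\ B400 (1997) 379.
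\item\label{BDS} Z.~Bern, L.J.~Dixon and V.A.~Smirnov,
Phys.\ Rev.\ D72 (2005) 085001.
\item\label{KLOV} A.V.~Kotikov, L.N.~Lipatov, A.I.~Onishchenko and
V.N.~Velizhanin, Phys.\ Lett.\ B595 (2004) 521.
\item\label{HM} D.M.~Hofman and J.~Maldacena, JHEP 05 (2008) 012.
\item\label{largenf} J.A.~Gracey, Phys.\ Lett.\ B322 (1994) 141;
M.~Beneke and V.M.~Braun, Nucl.\ Phys.\ B454 (1995) 253.
\item\label{BB} L.F.~Abbott, Nucl.\ Phys.\ B185 (1981) 189;
I.I.~Balitsky and V.M.~Braun, Nucl.\ Phys.\ B311 (1989) 541.
\item\label{Binger} M.~Binger and S.J.~Brodsky, Phys.\ Rev.\ D74 (2006) 054016.
\item\label{Schreier} E.J.~Schreier, Phys.\ Rev.\ D3 (1971) 980;
D.Z.~Freedman, G.~Grignani, K.~Johnson and N.~Rius, hep-th/9204004;
H.~Osborn and A.C.~Petkou, Ann.\ Phys.\ 231 (1994) 311.
\item\label{B4} J.~Davies, A.~Vogt, B.~Ruijl, T.~Ueda and J.A.M.~Vermaseren,
arXiv:1610.07477; T.~Gehrmann, A.~von~Manteuffel, V.~Sotnikov and T.-Z.~Yang,
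arXiv:2604.09534; S.~Moch and A.~Vogt, arXiv:2605.03889, Eq.~(4.2).
\end{enumerate}

\end{document}
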